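# A loop-free free energy and super-Arrhenius relaxation for a pair potential in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit isotropic pair potential of finite range for which a free energy built from graphs without loops is correct, with a proved bound on all omitted terms. For the same fluid we derive the time scale of the α-relaxation from the equations of motion. For Brownian particles it obeys $\sigma/7\le\ln\tau_\alpha\le C\sigma$, uniformly in the system size, where $\sigma\propto\rho/T^2$ is to leading order minus the excess entropy per particle. A lower bound of the same form holds for Newtonian motion. This super-Arrhenius slowing down occurs where the Gibbs state is unique, the pressure is analytic, and density fluctuations are not enhanced. It therefore needs no nearby first order transition. The particles are identical, and the model contains neither quenched disorder nor kinetic constraints.

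---

A theory of glass formation should obtain the thermodynamics and the structural relaxation time from one Hamiltonian. Frielinghaus [1] approached this by keeping only graphs without loops in the partition function of a pair potential. He computed the density and the heat capacity, obtained a relaxation time from the Adam–Gibbs relation [2], and attributed the slowing down to a nearby first order transition. The loops were discarded on heuristic grounds, and the relaxation law was assumed.

Loops can be suppressed by sending the dimension to infinity [3,4] or by giving each pair a quenched random shift [5]. A deterministic interaction may also generate its own disorder [6]. Dotsenko [7] proposed an oscillating pair potential of infinite range for this purpose and treated it with replicas. Our model is a finite-range version of that idea.

The law $\ln\tau\propto T^{-2}$ is known for one particle in an imposed Gaussian landscape [8,9], where it also yields Rosenfeld's excess entropy scaling [10,11]. Super-Arrhenius growth has been proved for lattice models with kinetic constraints [12] or plaquette interactions [13]. For fluids, there is a general inequality between the entropy and the propagator [14], and a spectral criterion for the absence of phase transitions [15,16]. We know of no published proof of super-Arrhenius relaxation for a pair potential in the continuum.

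Here we prove such a law, together with the loop-free free energy, in three dimensions. The proofs are in the Appendices.

We place $N=\rho V$ identical particles in a periodic cube of side $L\ge6$ and volume $V$, with potential energy

$$
H=\sum_{i<j}v(r_{ij}),\qquad v(r)=\chi(r)\,[\,2+\cos(r/\ell)\,],\qquad \chi(r)=(1-r)_+^3 . \tag{1}
$$

This is a soft repulsion that carries a ripple on the scale $\ell\le1$. We set $k_B=1$, $\beta=1/T$ and $\kappa=\beta\chi$. A bare integral sign denotes integration over $\mathbb R^3$, so $\int\chi=\pi/15$ and $\int\chi^2=\pi/63$. Angled brackets denote equilibrium averages. The letters $c,C$ denote positive absolute constants that may change from line to line.

Each bond has a phase $\phi_{ij}=r_{ij}/\ell$. Averaging its Boltzmann factor over this phase gives $e^{-\Phi}$, where

$$
\Phi(r)=2\kappa-\ln I_0(\kappa) \tag{2}
$$

and $I_n$ is the modified Bessel function. On an open graph the bonds can be integrated one at a time, as in [1]. The oscillating parts then average out, and the open graphs of $\Phi$-bonds give the excess free energy $\frac\rho2\int\Phi$. Our first result bounds everything that this leaves out. Let $Z=V^{-N}\int e^{-\beta H}d^{3N}x$ and $\beta f_{\rm ex}=-N^{-1}\ln Z$.

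**Theorem 1.** *There is an absolute constant $C_0$ such that, for $\beta\le1/30$ and all $\rho$, $\ell$ and $L$,*

$$
-\beta-\varepsilon\;\le\;\beta f_{\rm ex}-\frac\rho2\int\Phi\;\le\;\varepsilon,
\qquad \varepsilon=C_0\,\ell\,e^{3\beta\rho}. \tag{3}
$$

For small $\ell$ the error is thus at most of order $\beta$, while the main term is of order $\beta\rho$. The formula holds up to $\beta\rho$ of order $\ln(1/\ell)$. Appendix E shows that, for small $\beta$, this range is optimal up to a constant factor.

With $m=I_1/I_0$, the loop-free free energy gives the equation of state, the excess entropy and the excess heat capacity:

$$
\beta p=\rho+\frac{\rho^2}2\int\Phi,\qquad
s_{\rm ex}=-\frac\rho2\int\big[\kappa\,m(\kappa)-\ln I_0(\kappa)\big],\qquad
c_{\rm ex}=\frac\rho2\int\kappa^2m'(\kappa). \tag{4}
$$

Up to relative corrections of order $\beta^2$, the last two equal $-\sigma$ and $2\sigma$, where

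$$
\sigma=\frac{\rho\beta^2}{8}\int\chi^2=\frac{\pi}{504}\,\frac{\rho}{T^2}. \tag{5}
$$

The exact $\beta f_{\rm ex}$ is concave in $\beta$. Comparing difference quotients with step $\sqrt{\beta/\rho}$ in (3) shows that, in the range (8) below, the exact excess entropy is $-\sigma[1+O(\beta^2+\sqrt{\beta/\sigma})]$. We claim no pointwise error bound for the other two derivatives.

**The α-relaxation** is studied for stationary Brownian motion,

$$
d\mathbf x_i=-\ell^2\beta\,\nabla_iH\,dt+\sqrt2\,\ell\,d\mathbf W_i . \tag{6}
$$

The unit of time is the time for free diffusion across a ripple. We also consider Newtonian motion with Maxwellian velocities, where the unit is $\ell$ divided by the thermal velocity of one component.

As in simulations [17], we follow the structure through the bonds. Put $g(\mathbf x)=\chi(|\mathbf x|)e^{i|\mathbf x|/\ell}$ and $g_{ij}=g(\mathbf x_i-\mathbf x_j)$. The imaginary part of $g_{ij}$ is proportional to the leading part of the pair force. For two configurations $X$ and $X'$ define

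$$
G=\frac{\mathrm{Re}\sum_{i<j}\langle \bar g_{ij}(X)\,g_{ij}(X')\rangle}{\sum_{i<j}\langle\chi_{ij}^2\rangle}. \tag{7}
$$

For $X=X(0)$ and $X'=X(t)$ this is an intermediate scattering function $G(t)$ of the bond lengths, with $G(0)=1$. Let $\tau_\alpha$ be the first time at which $G(t)\le1/2$.

**Theorem 2.** *There is an absolute constant $K$ such that the following statements hold for every $L\ge6$ whenever*

$$
\beta\le1/40,\qquad \rho\ge2,\qquad \sigma\ge K\ln\rho,\qquad \ell\le e^{-K\beta\rho}. \tag{8}
$$

*(a) Let $X$ and $X'$ each have the Gibbs distribution, with any joint law. If $\mathbf x_i'=\mathbf x_i+\ell\,\mathbf d_i$ and $N^{-1}\sum_i\langle|\mathbf d_i|^2\rangle\le\Delta^2$ with $\Delta\ge1$, then*

$$
G\;\ge\;1-(1+\beta^2)\,\frac{6\ln(\rho\Delta)+C}{\sigma}. \tag{9}
$$

*(b) For Brownian motion,*

$$
\sigma/7\;\le\;\ln\tau_\alpha\;\le\;C\sigma . \tag{10}
$$

*For Newtonian motion, $\ln\tau_\alpha\ge\sigma/13$.*

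Equation (10) is a Bässler law in the temperature and a Rosenfeld law in the entropy. To see it for a single Hamiltonian, fix a large $\rho$ and take $\ell\le e^{-K\rho/40}$. Then (10) holds for all $40\le T\le c\sqrt{\rho/\ln\rho}$. Over this interval, whose endpoints can differ by an arbitrarily large factor, the activation energy $T\ln\tau_\alpha$ is proportional to $1/T$ up to constant factors. No single pair energy exceeds $3T/40$, so the barrier is collective.

The lower bound comes from a count of the Franz–Parisi or overlap-gap type [18]. Displacements of size $\Delta\ell$ offer about $\Delta^3$ positions per particle. A new, unrelated set of phases has equilibrium statistics only with a probability per particle that is exponentially small in $\sigma$. Thus the structure cannot relax until $\Delta$ is exponentially large. In fact (9) shows that the root mean square displacement at $\tau_\alpha$ is at least $\ell e^{\sigma/13}$.

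**The density fluctuations** show no sign of this slowing down.

**Theorem 3.** *Let $\beta\le1/30$ and $\varepsilon<1$. In infinite volume, the density $\rho$ is attained at an activity where the Gibbs state is unique and the pressure is analytic in the activity. The structure factor satisfies $S(q)\le1/(1-\varepsilon)$.*

Fix $\rho$ and $T$ in the range (8) and let $\ell$ decrease. The bounds (10) stay unchanged. Meanwhile the region without phase transitions extends to arbitrarily high density, and the bound on $S(q)$ tends to the ideal gas value. A nearby first order transition and growing density fluctuations, proposed in [1] as the cause of the slowing down, are therefore not necessary for it.

These results concern a designed potential. It has no hard core, each particle has many neighbors, and $\ell$ is far below the interparticle distance. We do not prove the formula of [1] for hard-core particles. The constants in (10) do not match, and we have no upper bound for Newtonian motion.

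## Appendix A: The loop terms

*Positive definite functions.* By Askey's criterion [19], a continuous radial function $\psi$ that vanishes at infinity is positive definite in $\mathbb R^3$ if $-\psi'$ is convex. For $\psi=P(\kappa(r))$ with $P(0)=0$, this convexity follows from

$$
2P'+18\kappa P''+9\kappa^2P'''\ge0 .
$$

For $\kappa\le1/30$ the inequality holds for $P=\kappa$, for $P=\kappa^2$, and for $P=1-e^{-b\kappa}$ with $1\le b\le3$. It also holds for $P=\kappa-\ln I_0(\kappa)$, since then $P'\ge1-\kappa/2$, $|P''|\le1$ and $|P'''|\le2$.

Hence $\chi$, $\chi^2$, $\Phi-\kappa$, $\Phi$ and $1-e^{-\Phi}$ are positive definite. For each of them, dropping the nonzero Fourier modes gives, in every configuration,

$$
\sum_{i<j}\psi(r_{ij})\ge\frac N2\Big(\rho\int\psi-\psi(0)\Big). \tag{A1}
$$

Below we write $r=|\mathbf x|$ and $\mathbf n=\mathbf x/r$.

**Lemma 1.** *Let $F(r,\mathbf n,\phi)$ be continuous in $r$, zero for $r\ge1$, and $2\pi$-periodic with zero mean in $\phi$. Suppose that $F$ and its derivatives up to second order in each of $r$ and $\phi$ are bounded by $A$ for $r<1$. Then the Fourier transform of $F(r,\mathbf n,r/\ell)$ is bounded by $CA\ell$.*

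*Proof.* Write $F=\sum_{j\ne0}F_j(r,\mathbf n)e^{ij\phi}$. The coefficient $F_j$ and its first two radial derivatives are bounded by $A/j^2$. Since $r^2F_j$ vanishes at $r=0$ and $r=1$, two integrations by parts give

$$
\Big|\int_0^1r^2F_j\,e^{ir\xi}\,dr\Big|\le\frac{CA}{j^2(1+\xi^2)},\qquad \xi=j/\ell+\mathbf q\cdot\mathbf n .
$$

If $q\le1/(2\ell)$, then $(1+\xi^2)^{-1}\le4\ell^2$. Otherwise we use that $\mathbf q\cdot\mathbf n$ is uniformly distributed on $[-q,q]$, so the angular average of $(1+\xi^2)^{-1}$ is at most $\pi/(2q)\le\pi\ell$. Summing over $j$ finishes the proof. ∎

No smoothness in $\mathbf n$ was needed. This allows us to attach arbitrary displacements to the particles.

Give each particle a *mark* $\mathbf u$ from a countable set with probability weights $w(\mathbf u)$. Consider a pair weight $B(r,\mathbf n,\phi;\mathbf u,\mathbf u')$ that is periodic in $\phi$ and invariant under $(\mathbf n,\mathbf u,\mathbf u')\to(-\mathbf n,\mathbf u',\mathbf u)$. Let $\bar B$ be its average over $\phi$.

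We call $B$ *admissible* if $e^{-4\kappa}\le B\le1$ and $B-\bar B$ satisfies Lemma 1 with $A=C_1\beta$ for all marks. Every weight used below is a smooth function of $\kappa$, $\phi$ and a parameter in a compact set, and equals 1 at $\kappa=0$. One absolute constant $C_1$ therefore serves for all of them. Put $b_{ij}=B(r_{ij},\mathbf n_{ij},\phi_{ij};\mathbf u_i,\mathbf u_j)$ and

$$
Z[B]=\sum_{\mathbf u_1,\dots,\mathbf u_N}\prod_iw(\mathbf u_i)\int\frac{d^{3N}x}{V^N}\prod_{i<j}b_{ij}.
$$

**Lemma 2.** *If $B$ is admissible, then $|\ln Z[B]-\ln Z[\bar B]|\le N\varepsilon$.*

*Proof.* Let $Z_n$ be the partition function of $n$ particles with the weight $B_\theta=\bar B+\theta(B-\bar B)$, where $0\le\theta\le1$. This weight also lies between $e^{-4\kappa}$ and 1. The derivative $\partial_\theta Z_N$ equals $\binom N2Z_{N-2}$ times an average of

$$
\frac1{V^2}\iint a(\mathbf x)\,(B-\bar B)(\mathbf x-\mathbf y;\mathbf u,\mathbf u')\,a'(\mathbf y)\,d\mathbf x\,d\mathbf y .
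$$

The average runs over the two marks and the other $N-2$ particles. The functions $a,a'\in[0,1]$ are the products of the weights that join the two distinguished particles to the others. By Parseval's identity and Lemma 1, the displayed quantity has modulus at most $C\beta\ell/V$.

Jensen's inequality for the position of the last particle gives $Z_{n+1}/Z_n\ge e^{-4\beta\rho\int\chi}\ge e^{-\beta\rho}$ for $n<N$. Hence

$$
|\partial_\theta\ln Z_N|\le CN\beta\rho\,\ell\,e^{2\beta\rho}\le N\varepsilon
$$

for a suitable $C_0$. Integrate over $\theta$. ∎

*Proof of Theorem 1.* Apply Lemma 2 without marks to $B=e^{-\kappa(2+\cos\phi)}$, for which $Z[B]=Z$ and $\bar B=e^{-\Phi}$. Jensen's inequality and (A1), with $\Phi(0)\le2\beta$, give

$$
-\frac\rho2\int\Phi\le\frac1N\ln Z[e^{-\Phi}]\le-\frac\rho2\int\Phi+\beta . \tag{A2}
$$

This proves (3). ∎

*Proof of Theorem 3.* For a nonnegative potential of finite range, let $f=1-e^{-\beta v}$ and $\lambda_{\rm spec}^{-1}=\sup_{\mathbf q}(-\hat f(\mathbf q))$. We use two known results for activities $\lambda<\lambda_{\rm spec}$.

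- The Gibbs state is unique and the pressure is analytic [15, Theorem 1.1].
- The birth–death dynamics has a spectral gap of at least $1-\lambda/\lambda_{\rm spec}$ [16, Sec. 4]. Its Poincaré inequality gives $\mathrm{Var}\sum_i\varphi(\mathbf x_i)\le(1-\lambda/\lambda_{\rm spec})^{-1}\rho\int\varphi^2$ for test functions $\varphi$. Equivalently, $S(q)\le(1-\lambda/\lambda_{\rm spec})^{-1}$.

In our case $f$ is the positive definite function $1-e^{-\Phi}$ plus a term covered by Lemma 1. Thus $\lambda_{\rm spec}^{-1}\le C\beta\ell$.

Since $\int v<1$, Widom's insertion formula and Jensen's inequality give $\lambda\le\rho(\lambda)e^{\beta\rho(\lambda)}$. By continuity, the density $\rho$ is attained at some $\lambda\le\rho e^{\beta\rho}$, and this is at most $\varepsilon\lambda_{\rm spec}$ for a suitable $C_0$. ∎

## Appendix B: Some equilibrium estimates

In Appendices B–D we assume (8) with $K$ large. Then $\rho$ and $\sigma$ are large, $\ln\rho\le\sigma\le\beta\rho$, and $\varepsilon\le\beta$.

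*Arbitrary marks.* Let marks be drawn jointly with an equilibrium configuration, by any rule, and put $h=-N^{-1}\sum_i\langle\ln w(\mathbf u_i)\rangle$. If $B$ is admissible and $\bar B\le e^{-\Phi}$, then

$$
\sum_{i<j}\langle\ln b_{ij}+\beta v_{ij}\rangle\le N(h+2\varepsilon). \tag{B1}
$$

Indeed, $\prod_iw(\mathbf u_i)\prod_{i<j}b_{ij}e^{\beta v_{ij}}$ is at most its sum over all choices of marks. That sum has equilibrium mean $Z[B]/Z$, which is at most $e^{2N\varepsilon}$ by two applications of Lemma 2. Jensen's inequality gives (B1).

*Numbers of neighbors.* Let $k_i=\sum_{j\ne i}\chi_{ij}$. Take $B=e^{-\kappa(1+\cos\phi)}$, for which $\bar B=e^{-(\Phi-\kappa)}$. Jensen's inequality, Lemma 2, (A1) for $\Phi-\kappa$, and (A2) give

$$
\sum_{i<j}\langle\kappa_{ij}\rangle\le\ln\frac{Z[B]}Z\le\frac{N\beta}2\Big(\rho\int\chi+1\Big)+2N\varepsilon .
$$

Therefore

$$
\langle k_i\rangle\le\rho\int\chi+5 . \tag{B2}
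$$

Let $(\cdot,\cdot)$ be the positive bilinear form with kernel $\chi$. Let $\nu=\sum_i\delta_{\mathbf x_i}$, and let $\nu_{\mathcal A}$ be its part from a set $\mathcal A$ of particles. By (B2), $(\nu,\nu)$ has mean at most $CN\rho$, and $(\nu-\rho,\nu-\rho)$ has mean at most $6N$. Moreover,

$$
\sum_{i\in\mathcal A}k_i\le(\nu_{\mathcal A},\nu)=|\mathcal A|\,\rho\int\chi+(\nu_{\mathcal A},\nu-\rho),
\qquad(\nu_{\mathcal A},\nu_{\mathcal A})\le(\nu,\nu).
$$

The Cauchy–Schwarz inequality now gives, for any random set $\mathcal A$,

$$
\Big\langle\sum_{i\in\mathcal A}k_i\Big\rangle\le\rho\,\langle|\mathcal A|\rangle+CN\sqrt\rho . \tag{B3}
$$

*Bias of the phases.* Let $z(\mathbf n;\mathbf u,\mathbf u')$ be complex, symmetric under exchange, and of modulus at most 1. Take

$$
\ln B=-\kappa(2+\cos\phi)+\tfrac12\kappa\,\mathrm{Re}(ze^{i\phi})-\kappa^2 .
$$

This weight is admissible. Since $I_0(x)\le e^{x^2/4}$, it satisfies $\bar B\le e^{-2\kappa}\le e^{-\Phi}$. Equations (B1) and (B2) give

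$$
\sum_{i<j}\big\langle\kappa_{ij}\,\mathrm{Re}(z_{ij}e^{i\phi_{ij}})\big\rangle\le CN(\sigma+h). \tag{B4}
$$

*Linearization.* Let $U_i(\mathbf x)=\beta\sum_{j\ne i}v(|\mathbf x-\mathbf x_j|)$. Jensen's inequality gives

$$
\frac1V\int e^{-U_i}d\mathbf x\ge e^{-\beta\rho\int v}. \tag{B5}
$$

Hence the conditional density of one particle, given the others, is at most $e^{\beta\rho}/V$. In particular, $\langle k_i^2\rangle\le C\rho^2e^{2\beta\rho}$.

Suppose that $1\le M\le1/(2\ell)$ and $|\mathbf d|\le2M$. The elementary bound $0\le|\mathbf x+\mathbf y|-r-\mathbf n\cdot\mathbf y\le|\mathbf y|^2/(2r)$ gives, for any $\mathbf u$,

$$
\big|\chi(|\mathbf x+\ell\mathbf d|)-\chi(r)\big|+\big|g(\mathbf x+\ell\mathbf d)-g(\mathbf x)e^{i\mathbf n\cdot\mathbf u}\big|
\le|\mathbf d-\mathbf u|\,\chi(r)+\frac{C\ell M^2}{r}\,\mathbb 1_{r<2}. \tag{B6}
$$

We will round displacements to the lattice $\rho^{-1}\mathbb Z^3$, so that $|\mathbf d-\mathbf u|\le2/\rho$. The right side of (B6), summed over the neighbors of one particle, is then bounded by a quantity of mean at most

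$$
C\,(1+\ell M^2\rho e^{\beta\rho}). \tag{B7}
$$

## Appendix C: The lower bound on the relaxation time

We prove Theorem 2(a). We may assume $\Delta\le e^\sigma$, since otherwise the right side of (9) is below $-1$.

Let $\mathbf u_i$ be $\mathbf d_i$ rounded to $\rho^{-1}\mathbb Z^3$, and choose $w(\mathbf u)\propto e^{-|\mathbf u|^2/\Delta^2}$. Then $h\le3\ln(\rho\Delta)+C$. Put $s_{ij}=\mathbf n_{ij}\cdot(\mathbf u_i-\mathbf u_j)$ and $g'_{ij}=g_{ij}(X')$.

We first show that

$$
\mathcal D=\frac1N\sum_{i<j}\big\langle|g'_{ij}-g_{ij}e^{is_{ij}}|\big\rangle\le C. \tag{C1}
$$

Take $M=\ell^{-1/3}$. Pairs with $|\mathbf d_i|,|\mathbf d_j|\le M$ contribute at most (B7). The other pairs contribute at most

$$
\frac1N\sum_i\big\langle\mathbb 1_{|\mathbf d_i|>M}\,[k_i(X)+k_i(X')]\big\rangle\le C\,\frac\Delta M\,\rho e^{\beta\rho},
$$

by the inequalities of Chebyshev and Cauchy–Schwarz. Both contributions are bounded under (8), which proves (C1).

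Now choose the weight

$$
B=\frac{I_0(\kappa)}{I_0(\kappa\cos(s/2))}\,
\exp\Big\{-2\kappa-\frac\kappa2\big[\cos\phi+\cos(\phi+s)\big]\Big\},
\qquad s=\mathbf n\cdot(\mathbf u-\mathbf u').
$$

The square bracket equals $2\cos(s/2)\cos(\phi+s/2)$, so $\bar B=e^{-\Phi}$. Also $e^{-3\kappa}\le B\le e^{-\kappa}I_0(\kappa)\le1$, so $B$ is admissible. Equation (B1) becomes

$$
\sum_{i<j}\Big\langle\frac\beta2\,\mathrm{Re}\,(g_{ij}-g_{ij}e^{is_{ij}})
+\ln\frac{I_0(\kappa_{ij})}{I_0(\kappa_{ij}\cos(s_{ij}/2))}\Big\rangle\le N(h+2\varepsilon). \tag{C2}
$$

Both configurations are in equilibrium, so $\langle g_{ij}\rangle=\langle g'_{ij}\rangle$. The first term in (C2) therefore sums to at least $-\beta N\mathcal D/2$.

For the second term, integrate $m(x)\ge\frac x2(1-x^2/4)$ from $\kappa|\cos(s/2)|$ to $\kappa$. This bounds the logarithm below by $\frac{\beta^2}8(1-\beta^2/4)\,\chi^2(1-\cos s)$. By the definition of $G$,

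$$
\sum_{i<j}\langle\chi_{ij}^2(1-\cos s_{ij})\rangle\ge(1-G)\sum_{i<j}\langle\chi_{ij}^2\rangle-N\mathcal D .
$$

Finally, (A1) gives $\frac{\beta^2}8\sum_{i<j}\chi_{ij}^2\ge\frac N2(\sigma-\beta^2/8)$. Inserting these bounds into (C2) yields

$$
\frac{\sigma\,(1-G)}{2(1+\beta^2)}\le h+C,
$$

which is (9). For large $K$, it follows that $G\le1/2$ requires $\ln\Delta\ge2\sigma/25$.

The stationary process (6) is reversible. Subtracting the integrated equation of the time-reversed process from the forward one cancels the drift [20]. This gives $\mathbf d_i=(\mathbf W_i-\tilde{\mathbf W}_i)/\sqrt2$ for two standard Brownian motions at time $t$, and hence $\langle|\mathbf d_i|^2\rangle\le6t$. For Newtonian motion, stationarity of the velocities gives $\langle|\mathbf d_i|^2\rangle\le3t^2$. The two lower bounds in Theorem 2(b) follow. ∎

## Appendix D: The upper bound on the relaxation time

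We show that moving one end of a bond within a suitable cell already destroys the correlation.

Fix a large absolute constant $K_1$. The constant $K$ is chosen afterwards, and no constant $C$ in this Appendix depends on $K_1$. Put

$$
\Gamma=e^{K_1\sigma},\qquad \Omega=K_1^2\sigma .
$$

Divide the box into cubic cells of side $M\ell$, with $\Gamma^3\le M\le2\Gamma^3$. For large $K$ we have $\ell M^3\le1$ and $\ell M^2\rho e^{\beta\rho}\le1$.

*Step 1: The one-particle density has no high peaks.* Let $\gamma_i=Ve^{-U_i(\mathbf x_i)}/\int e^{-U_i}d\mathbf x$. By (B5) and Lemma 1,

$$
\ln\gamma_i\le2\beta\rho\int\chi+C\beta\rho\ell-U_i(\mathbf x_i).
$$

Equation (A1) for $\chi$, and (B4) with $z=-1$ and no marks, give

$$
\langle U_i(\mathbf x_i)\rangle\ge2\beta\Big(\rho\int\chi-1\Big)-C\sigma .
$$

Thus $\langle\ln\gamma_i\rangle\le C\sigma$. The negative part of $\ln\gamma_i$ has mean at most $1/e$, because $-x\ln x\le1/e$. By Markov's inequality, $\gamma_i>\Gamma e^{-3\beta}$ has probability at most $C/K_1$.

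*Step 2: The barriers are of order $\sigma$.* Let $\omega_i=\max U_i-\min U_i$ on the cell that contains $\mathbf x_i$. Define

$$
R_i(\mathbf u)=\sum_{j\ne i}\kappa_{ij}\cos(\phi_{ij}+\mathbf n_{ij}\cdot\mathbf u),
\qquad\mathbf u\in\rho^{-1}\mathbb Z^3,\quad|\mathbf u|\le2M .
$$

By (B6) and (B7), $\langle\omega_i\rangle\le\langle\max R_i\rangle+\langle\max(-R_i)\rangle+C$.

For each sign, let the mark $\mathbf u_i$ maximize $\pm R_i$. Take $w$ uniform, so that $h\le3\ln(5M\rho)$, and take $z=\pm\frac12(e^{i\mathbf n\cdot\mathbf u}+e^{-i\mathbf n\cdot\mathbf u'})$. The left side of (B4) is then $\frac12\sum_i\langle\max(\pm R_i)\rangle$. Hence

$$
\langle\omega_i\rangle\le C(\sigma+\ln M)\le CK_1\sigma,
$$

and $\omega_i>\Omega$ has probability at most $C/K_1$.

*Step 3: Truncation.* By symmetry it suffices to treat the bond $g_{12}$. Let $\|\cdot\|$ be the equilibrium $L^2$ norm. Equation (A1) gives $\|g_{12}\|^2\ge c\rho/(N-1)\ge c/V$.

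Let $\mu(\mathbf x)$ be the normalized Boltzmann density in the field of the particles $3,\dots,N$. Let $J(\mathbf x)$ be the indicator of $V\mu(\mathbf x)\le\Gamma$, and put

$$
\tilde g=g_{12}\,e^{\beta v_{12}}\,J(\mathbf x_1)\,J(\mathbf x_2)\,\mathbb 1_{\omega_1\le\Omega}.
$$

Let $\mathcal A$ be the set of particles with $\gamma_i>\Gamma e^{-3\beta}$ or $\omega_i>\Omega$. Since $0\le v\le3$, we have $\gamma_i\ge e^{-3\beta}V\mu(\mathbf x_i)$ for $i=1,2$. All three indicators therefore equal 1 unless particle 1 or 2 lies in $\mathcal A$. Steps 1 and 2, together with (B3), give

$$
\|g_{12}-\tilde g\|\le\Big[e^{3\beta}-1+C\big(K_1^{-1}+\rho^{-1/2}\big)^{1/2}\Big]\|g_{12}\|\le\tfrac15\|g_{12}\|. \tag{D1}
$$

*Step 4: Averaging over a cell erases the phase.* Let $\Pi$ be the conditional expectation given the particles $2,\dots,N$ and the cell $Q$ of particle 1. Note that $\omega_1$ is determined by these data.

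Given the particles $3,\dots,N$, the pair $(\mathbf x_1,\mathbf x_2)$ has density $\mu(\mathbf x_1)\mu(\mathbf x_2)e^{-\beta v_{12}}$, divided by a normalization of at least $e^{-3\beta}$. Put $\psi_Q=\mu J\,\mathbb 1_Q$. Then

$$
|\Pi\tilde g|\le J(\mathbf x_2)\,\frac{|(\psi_Q*g)(\mathbf x_2)|}{\int_Q\mu(\mathbf x)e^{-\beta v(|\mathbf x-\mathbf x_2|)}d\mathbf x}.
$$

Using $\mu J\le\Gamma/V$ for particle 2, we obtain

$$
\big\langle|\Pi\tilde g|^2\,\big|\,\mathbf x_3,\dots,\mathbf x_N\big\rangle
\le e^{6\beta}\,\frac\Gamma V\sum_Q\frac1{\mu(Q)}\int|\psi_Q*g|^2d\mathbf y . \tag{D2}
$$

For $|\mathbf d|\le2M$, equation (B6) with $\mathbf u=\mathbf d$ gives

$$
\int g(\mathbf y+\ell\mathbf d)\,\bar g(\mathbf y)\,d\mathbf y=\frac{\sin|\mathbf d|}{|\mathbf d|}\int\chi^2+O(\ell M^2).
$$

This has modulus at most $C/|\mathbf d|$, because $\ell M^3\le1$. Expanding the square in (D2) and using $\psi_Q\le\Gamma/V$, we find

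$$
\int|\psi_Q*g|^2d\mathbf y\le C\,\mu(Q)\,\frac\Gamma V\,\ell^3M^2 .
$$

There are $V/(M\ell)^3$ cells. Hence

$$
\|\Pi\tilde g\|^2\le\frac{C\Gamma^2}{VM}\le\frac C{V\Gamma}\le\tfrac1{25}\|g_{12}\|^2 . \tag{D3}
$$

*Step 5: The dynamics performs this average.* Let $P_t$ be the semigroup of (6). It is self-adjoint, with Dirichlet form $\mathcal E(F)=\ell^2\sum_i\langle|\nabla_iF|^2\rangle$. The function $\eta=\tilde g-\Pi\tilde g$ satisfies $\Pi\eta=0$ and vanishes unless $\omega_1\le\Omega$.

The uniform measure on a cell has Poincaré constant $(M\ell/\pi)^2$. A potential with oscillation at most $\Omega$ increases this constant by at most the factor $e^\Omega$ [21]. Therefore

$$
|\langle\bar\eta F\rangle|=|\langle\bar\eta\,(F-\Pi F)\rangle|\le\|\eta\|\,\big[M^2e^\Omega\,\mathcal E(F)\big]^{1/2}.
$$

Take $F=P_t\eta$. The spectral theorem gives $\mathcal E(P_t\eta)\le\|\eta\|^2/t$. For $t=10^4M^2e^\Omega$ we obtain

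$$
\|P_{t/2}\eta\|^2=\langle\bar\eta\,P_t\eta\rangle\le\tfrac1{100}\|\eta\|^2 .
$$

Also $\|\eta\|\le\|\tilde g\|\le\frac65\|g_{12}\|$. Together with (D1) and (D3), this gives

$$
\sqrt{G(t)}=\frac{\|P_{t/2}\,g_{12}\|}{\|g_{12}\|}\le\frac15+\frac15+\frac3{25}<\frac1{\sqrt2}.
$$

Thus $\ln\tau_\alpha\le(K_1^2+6K_1)\sigma+C$, which completes the proof of Theorem 2. ∎

## Appendix E: Where the loop-free formula ends

Let $\beta$ and $\ell$ be below suitable absolute constants. We show that, in the thermodynamic limit, $\beta f_{\rm ex}$ lies below $\frac\rho2\int\Phi$ by at least $c\beta\rho$ once $\beta\rho\ge C\ln(1/\ell)$.

Place the particles independently and uniformly in balls of radius $\delta\ell$ around the sites of a lattice $a\mathbb Z^3$, with $L$ a multiple of $a$. The Gibbs variational principle gives

$$
\beta f_{\rm ex}\le3\ln\frac{Ca}{\delta\ell}+\frac{\beta\rho}2\Big[a^3\sum_{\mathbf k\in\mathbb Z^3}v(a|\mathbf k|)+C\delta\Big].
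$$

Since $\hat\chi(q)=O(q^{-4})$, Poisson summation shows that the smooth part of $v$ contributes $2\int\chi+O(a^4)$ to the bracket.

For the ripple, average $a$ over $[a_0,a_0+\sqrt\ell]$ with the weight $1-\cos(a/\ell)$. As $\ell\to0$, only the origin and its six nearest neighbors survive, and they contribute $a_0^3[1-3\chi(a_0)]$.

Fix $a_0$ small and then $\delta$ small. For some $a$, the bracket is then at most $2\int\chi-c$. On the other hand, $\frac\rho2\int\Phi\ge\beta\rho\int\chi-\sigma$, and $\sigma\le\beta^2\rho$. The claim follows. ∎
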